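# Persistence Exponent for Simple Diffusion to All Orders in Small Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A field obeying $\partial_t\phi=\nabla^2\phi$ and started from gaussian white noise keeps its sign at a given point up to time $t$ with probability $t^{-\theta(d)+o(1)}$. We prove that $\theta(d)$ has an asymptotic expansion to all orders in $\sqrt d$ as $d\to0$, beginning $\theta=d/4-c\,d^{3/2}+4(1-\ln2)c^2d^2+O(d^{5/2})$. The constant $c$ is given by a ruin problem for smoothed Brownian motion and satisfies $0.1714<c<0.2060$. This excludes the published value $0.12065\ldots$, obtained by perturbation theory. The independent interval approximation gives the same three-term form with $c=0.1768$. The results apply in any physical dimension when the initial correlations decay slowly.

---

Let $\phi(\mathbf x,t)$ solve the diffusion equation in $d$ dimensions, with gaussian white noise as its initial condition. The field at a fixed point is then a gaussian process with an elementary correlator. The probability $p_0(t)$ that it keeps one sign between times $1$ and $t$ is far from elementary. Majumdar, Sire, Bray and Cornell [1], and independently Derrida, Hakim and Zeitak [2], discovered that $p_0(t)$ decays with a nontrivial exponent $\theta(d)$. They estimated it by treating the intervals between zeros as independent. This independent interval approximation (IIA) is accurate but has no small parameter. The dimension enters as a continuous variable, and every positive value can be realized by suitably correlated initial data [1].

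In this Letter we give a controlled calculation of $\theta(d)$ for small $d$. Our result is the following theorem. *There are real constants $a_1,a_2,\dots$ such that, for every $N$,*

$$
\theta(d)=\frac d4\Big[1+\sum_{n=1}^N a_n\Big(\frac d4\Big)^{n/2}\Big]+O(d^{(N+3)/2}),\qquad d\to0. \tag{1}
$$

*The first three terms are*

$$
\theta(d)=\frac d4-c\,d^{3/2}+4(1-\ln 2)\,c^2d^2+O(d^{5/2}),\qquad c=\frac{\kappa}{4\sqrt\pi}, \tag{2}
$$

*where $\kappa$ is the ruin constant (21) below. It satisfies*

$$
\sqrt{\ln2}\;|\zeta(\tfrac12)|\le\kappa\le|\zeta(\tfrac12)|, \tag{3}
$$

*where $\zeta$ is the Riemann zeta function. In particular, $0.1714<c<0.2060$.*

The exponent has been measured precisely by simulation [3] and estimated by series methods [4], but little is known exactly. Poplavskyi and Schehr [5] found $\theta(2)=3/16$ from a Pfaffian structure special to $d=2$, and a rigorous proof is given in [6]. Dembo and Mukherjee [7] proved that $\theta(d)$ exists for all $d>0$, that $\theta/\sqrt d$ has a finite limit as $d\to\infty$, and that $\theta/d\to1/4$ as $d\to0$. The closest earlier work is that of Hilhorst [8]. He observed that the process becomes Markovian as $d\to0$, applied the first-order perturbation theory of [9], and obtained $\theta=d/4-0.12065\ldots d^{3/2}+\cdots$. Our theorem confirms his power $d^{3/2}$, shows that the true coefficient is more than 40% larger, and continues the expansion to all orders.

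The mechanism is a displacement of an absorbing wall. Such displacements are classical for sampled Brownian motion [10], for the Klein–Kramers equation [11], and for exponentially correlated noise [12], and we take the idea from those works. They treat Markov processes in one or two variables. The diffusion field has no such description, and the shape of its memory kernel itself depends on $d$.

We first express the exponent through a renewal equation, with exponentially small error. We then continue this equation analytically in $d$, which gives (1) and (2). The bounds (3) follow by comparison with the solved problem of [11]. The relation to the IIA and some applications are discussed at the end.

In the time variable $T=\ln t$, the normalized field is a stationary gaussian process $X(T)$ with correlator [1]

$$
f(T)=\operatorname{sech}^{2\lambda}(T/2),\qquad \lambda=d/4 .
$$

By Slepian's inequality [13], increasing the correlations at fixed variance increases the probability of staying positive. For a nonnegative correlator this probability is therefore supermultiplicative, and

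$$
\theta[f]=-\lim_{T\to\infty}T^{-1}\ln P(X>0\text{ on }[0,T])
$$

exists. If $\ln f$ is concave, then $f(aT)\le f(T)^a$ for $a\ge1$, and the reverse holds for $0<a\le1$. Slepian's inequality then gives a rule for any other normalized nonnegative correlator $\tilde f$:

$$
\begin{aligned}
\tilde f\ge f^a,\ a\ge1\ &\Longrightarrow\ \theta[\tilde f]\le a\,\theta[f],\\
\tilde f\le f^a,\ 0<a\le1\ &\Longrightarrow\ \theta[\tilde f]\ge a\,\theta[f].
\end{aligned} \tag{4}
$$

Our starting point is that $X$ is a local average of a Markov process. Let $U$ be the stationary Ornstein–Uhlenbeck process $dU=-\lambda U\,dT+dW$, where $W$ is standard Brownian motion. Define the probability density

$$
g_\lambda(u)=\frac{\exp[-(1+\lambda)u-e^{-u}]}{\Gamma(1+\lambda)},\qquad
\hat g_\lambda(p)=\int e^{-pu}g_\lambda(u)\,du=\frac{\Gamma(1+\lambda+p)}{\Gamma(1+\lambda)} . \tag{5}
$$

The convolution $g_\lambda*U$ has spectral density proportional to $|\Gamma(1+\lambda+i\omega)|^2/(\lambda^2+\omega^2)=|\Gamma(\lambda+i\omega)|^2$. This is the Fourier transform of the autocorrelation of $\exp(-\lambda u-e^{-u})$, which equals $\Gamma(2\lambda)[2\cosh(T/2)]^{-2\lambda}$. Up to normalization, we may thus take $X=g_\lambda*U$.

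From now on $\ell$ is a large integer and $\eta=e^{-\ell/2}$. The letters $C,\gamma$ denote positive constants, independent of $\ell$ and $\lambda$, whose values may change. A quantity is called *negligible* if its modulus is at most $Ce^{-\gamma\ell}$. We write $E[F;A]$ for the mean of $F$ times the indicator of $A$.

As a first step we give the filter a finite range. Set

$$
X_\ell(T)=\int_{-\ell}^{\ell}g_\lambda(u)\,U(T-u)\,du ,
$$

and let $\theta_\ell$ be its exponent. Positivity of $U$ implies that of $X_\ell$, and $U$ has exponent $\lambda$, so $\theta_\ell\le\lambda$. We claim that, uniformly for $0<\lambda\le1/4$,

$$
\theta_\ell=\theta\,[1+O(\eta)]. \tag{6}
$$

Let $r$ and $r_\ell$ be the autocorrelations of the full and truncated filters. Since $g_\lambda(u)\le Ce^{-|u|}$, we have $r(u)\le Ce^{-|u|/2}$ and $0\le r(u)-r_\ell(u)\le C\eta e^{-|u|/2}$. Up to a common factor, the covariances of $X$ and $X_\ell$ are $K$ and $K-\Delta$, where

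$$
K=r*e^{-\lambda|\cdot|},\qquad \Delta=(r-r_\ell)*e^{-\lambda|\cdot|} .
$$

Then $K\ge e^{-\lambda|T|}/C$ and $0\le\Delta\le C\eta K$. Also $|K'|\le\lambda K$ and $|\Delta'|\le\lambda\Delta$. Both functions are even, and

$$
K''=\lambda^2K-2\lambda r=O(\lambda),\qquad \Delta''=\lambda^2\Delta-2\lambda(r-r_\ell)=O(\eta\lambda).
$$

Using the second derivatives for $0<T\le1$ and the first derivatives for $T\ge1$, we find

$$
|(\Delta/K)'|\le C\eta\lambda\min(T,1)\le C\eta\lambda\tanh(T/2)=C\eta\,(-\ln f)' .
$$

The normalized correlator of $X_\ell$ therefore lies between $f^{1+C\eta}$ and $f^{1-C\eta}$, and (4) gives (6).

Next we move the dependence on $\lambda$ out of the filter and into a small drift. This is what will permit analytic continuation. For complex $|\lambda|\le1/4$, define a kernel $k$ by its Laplace transform,

$$
\hat k(p)=\Big[\frac{\hat g_0(p)}{\hat g_\lambda(p)}-1\Big]\chi(p),\qquad
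\chi(p)=\Big[1-\Big(\frac{p}{p+3\ell}\Big)^{\ell}\Big]^3 . \tag{7}
$$

This function is analytic for $\operatorname{Re}p\ge-1/2$. Its first factor vanishes at $\lambda=0$, so Stirling's formula and Schwarz's lemma bound that factor by $C|\lambda|(1+|p|)^{1/4}$. In the same half-plane $z=p/(p+3\ell)$ satisfies $|z|\le1$, and hence $|1-z^\ell|\le\ell|1-z|$. This gives $|\chi|\le C\ell^6(1+|p|)^{-3}$. Inverting along $\operatorname{Re}p=-1/2$, we see that $k$ is continuously differentiable, vanishes for $u\le0$, depends analytically on $\lambda$, and obeys

$$
|k(u)|+|k'(u)|\le C|\lambda|\ell^6e^{-u/2}. \tag{8}
$$

Now take $0<\lambda\le\ell^{-12}$, and start $U$ from $U(0)=\ell$. Define $Z$ by the Volterra equation

$$
U(T)=Z(T)+\int_0^Tk(u)Z(T-u)\,du . \tag{9}
$$

The paths of $U$ and $Z$ up to any time determine each other, and $Z(0)=\ell$. Differentiating (9) gives

$$
dZ=dW+\beta\,dT,\qquad \beta=-\lambda Z-(\lambda k+k')*Z,
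$$

where $Z$ is set to zero at negative times. Let $S$ be the exit time of $Z$ from $(-\ell,2\ell)$. Up to time $S$, Eq. (8) gives $|\beta|+|U-Z|\le C|\lambda|\ell^7\le1$. Introduce the smoothed path $Y$ and the event $B$ by

$$
Y(T)=\int_{-\ell}^{\ell}g_0(u)Z(T-u)\,du,\qquad
B=\{Z(S)=2\ell,\ \ Y>0\text{ on }[\ell,S-\ell]\}. \tag{10}
$$

As functionals of $Z$, neither depends on $\lambda$. Nevertheless,

$$
|X_\ell-Y|\le\eta\quad\text{on }[\ell,S-\ell]. \tag{11}
$$

To prove (11), note that $h=g_\lambda+g_\lambda*k-g_0$ has transform $(\hat g_\lambda-\hat g_0)(1-\chi)$. In the strip $|\operatorname{Re}p|\le1/2$, the first factor is $O(e^{-|p|})$. The second is bounded, and is $O(2^{-\ell})$ when $|p|\le\ell$. Hence $|h(u)|\le C2^{-\ell}e^{-|u|/2}$. Let $Z^\circ$ equal $Z$ on $[0,S]$ and zero elsewhere, and put $U^\circ=Z^\circ+k*Z^\circ$. Then $U^\circ=U$ on $[0,S]$, $|U^\circ|\le3\ell$ everywhere, and

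$$
g_\lambda*U^\circ-g_0*Z^\circ=h*Z^\circ=O(\ell2^{-\ell}).
$$

Truncating the two filters costs a further $O(\ell e^{-\ell})$. This proves (11) for large $\ell$.

Let $P_0$ and $E_0$ refer to the law under which $Z$ is a Brownian motion started at $\ell$. By Girsanov's theorem, the true law of $Z$ up to time $S$ has density

$$
L=\exp\Big(\int_0^S\beta\,dZ-\frac12\int_0^S\beta^2\,dT\Big)
$$

with respect to $P_0$. This expression is analytic for complex $|\lambda|\le\ell^{-10}$, where $|\beta|\le C\ell^{-3}$. Brownian scaling gives $P_0(S>j\ell^2)\le Ce^{-\gamma j}$. The exponential martingale of $4\operatorname{Re}\beta$ has mean at most one, so the Cauchy–Schwarz inequality yields

$$
E_0\big[|L|^2e^{S/\ell^6}\big]\le\big(E_0\,e^{CS/\ell^6}\big)^{1/2}\le C . \tag{12}
$$

In particular, if an event determined by time $S$ has negligible probability under $P_0$, it also has negligible probability under the true law.

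We now cut the path of $U$ into cycles that are exactly independent. Put $\rho=S$ if $Z(S)=2\ell$. Otherwise let $\rho$ be the first time after $S$ at which $U=2\ell$. In both cases $U\le3\ell$ up to time $\rho$, and $|U(\rho)-2\ell|\le1$. The cycle ends at the first return of $U$ to $\ell$ after $\rho$, and all the definitions are then applied afresh. By the strong Markov property, the cycles are independent and identically distributed.

Let $\tau$ be the first time $T\ge2\ell$ at which $X_\ell(T-\ell)\le0$. This is a stopping time for $U$. From any starting point at most $3\ell$, the process $U$ is negative throughout $[\ell^2-2\ell,\ell^2]$ with probability bounded away from zero. This follows from monotonicity in the starting point and Brownian scaling, because $\lambda\ell^2$ is small. Such a negative stretch makes $X_\ell$ negative at its midpoint, so

$$
P\big(\min(\tau,\rho)>j\ell^2\big)\le Ce^{-\gamma j}. \tag{13}
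$$

The last part of a cycle is exactly solvable. The time $T_{x\to\ell}$ that $U$ takes to descend from $x\ge\ell$ to $\ell$ satisfies [14]

$$
E\,e^{sT_{x\to\ell}}=\frac{\psi_s(x)}{\psi_s(\ell)},\qquad
\psi_s(x)=e^{\lambda x^2/2}D_{s/\lambda}(\sqrt{2\lambda}\,x), \tag{14}
$$

where $D_\nu$ is the parabolic cylinder function. Formula (14) extends from $s\le0$ up to the first zero of the denominator. That zero lies beyond $s=\lambda$, because $D_\nu(y)>0$ for $y>0$ and $\nu\le1$. For $s\le\lambda$, the ratio is at most its value $x/\ell$ at $s=\lambda$.

For an event $F$ determined by time $\rho$, set

$$
m_F(s)=E\big[e^{s\rho}\psi_s(U(\rho));F\big]\big/\psi_s(\ell).
$$

This is the generating function of the cycle length, restricted to $F$. We use it for $B$ and for the two events

$$
A=\{\tau>\rho\},\qquad
A'=A\cap\{\rho\ge2\ell,\ U>0\text{ on }[0,2\ell]\cup[\rho-2\ell,\rho]\}.
$$

Persistence of $X_\ell$ requires $A$ in every cycle, and it is guaranteed by $A'$ in every cycle. To see the latter, consider any time window of length $2\ell$. Either it lies in the part $[0,\rho]$ of one cycle, or $U$ is positive throughout it. These two facts give

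$$
m_{A'}(\theta_\ell)\le1\le m_A(\theta_\ell). \tag{15}
$$

Suppose the right inequality fails. By (13) and (14), $m_A$ is finite and continuous slightly beyond $\lambda$, so $m_A(s)<1$ for some $s$ slightly above $\theta_\ell$. Summing over the first cycle in which $A$ fails gives

$$
E\,e^{s\tau}\le\sum_{n\ge0}m_A(s)^n\,E[e^{s\tau};\tau\le\rho]<\infty .
$$

Starting below $\ell$ only decreases $\tau$. Starting at $x>\ell$ costs at most the factor (14), which grows as a power of $x$. Thus $Ee^{s\tau}$ is also finite for the stationary gaussian start. This forces $\theta_\ell\ge s$, a contradiction. Since $m_A(0)<1$, we also learn that $\theta_\ell>0$.

For the left inequality take $0<s<\theta_\ell$. Cycles in $A'$ have length greater than one, so at most one of them ends in any unit interval. Therefore

$$
\sum_{n\ge1}m_{A'}(s)^n\le\sum_{j\ge0}e^{s(j+1)}P(\tau\ge j).
$$

By monotonicity in the starting point, $P(\tau\ge j)$ is at most its stationary value divided by the stationary probability of $U(0)\ge\ell$. The right side thus converges, and $m_{A'}(s)<1$. Letting $s$ increase to $\theta_\ell$ proves (15).

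The next point is that $A$, $A'$ and $B$ differ only on events of negligible probability. Call a path *regular* if $S\le\ell^3$, if $\min(\tau,\rho)\le\ell^3$, and if $W$ varies by at most $\ell/4$ on every interval of length $3\ell$ in $[0,2\ell^3]$. Irregular paths have negligible probability, by (12), (13) and the reflection principle. On a regular path $|U|\le3\ell^3$ on $[0,2\ell^3]$. The drift $-\lambda U$ is then so small that $U$ varies by at most $\ell/3$ on each of these intervals. In particular $S>3\ell$.

If a regular path has $Z(S)=-\ell$, then $U<0$ on $[S-2\ell,S]$, and all three events fail. If it has $Z(S)=2\ell$, then $U$ and $Z$ exceed $\ell/2$ on $[0,3\ell]$ and on $[S-3\ell,S]$, so $A$ and $A'$ agree. By (11), they can disagree with $B$ only if the minimum of $Y$ on $[\ell,S-\ell]$ lies in $[-\eta,\eta]$. Since $Y>1$ within distance $\ell$ of both ends of this interval, that requires

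$$
\Big|\min_{[\ell+1,\,j]}Y\Big|\le\eta\quad\text{for some integer }j\text{ with }\ell+1\le j\le\ell^3 .
$$

Under $P_0$, this minimum equals $Z(1)\int_{-\ell}^{\ell}g_0$ plus a variable independent of $Z(1)$. Its density is therefore bounded, and the event has probability at most $C\ell^3\eta$. By (12), the disagreement is negligible under the true law too.

For $s\le\lambda$, the weights defining $m_A$, $m_{A'}$ and $m_B$ have bounded second moments on their events, by (12)–(14). The Cauchy–Schwarz inequality and (15) now give the renewal equation

$$
m_B(\theta_\ell)=1+O(e^{-\gamma\ell}). \tag{16}
$$

To solve it we separate the singular dependence on $\lambda$ from the analytic dependence. The function $\psi_s$ satisfies $\frac12\psi''-\lambda x\psi'+s\psi=0$. Let $\psi^e$ and $\psi^o$ be the even and odd solutions, with $\psi^e(0)=1$ and $(\psi^o)'(0)=1$. They are entire in $(x,\lambda,s)$. Put $\nu=s/\lambda$. For $0<\nu\le1$, the standard values of $D_\nu(0)$ and $D_\nu'(0)$ give

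$$
\frac{\psi_s}{\psi_s'(0)}=\frac{G(\nu)}{\sqrt\lambda}\,\psi^e+\psi^o,\qquad
G(\nu)=-\frac{\Gamma(-\nu/2)}{2\,\Gamma((1-\nu)/2)} . \tag{17}
$$

For $i=e,o$, define

$$
J^i(\lambda,s)=E_0\big[L\,e^{sS}\psi^i(U(S));B\big]-\psi^i(\ell),
$$

where $U$ is now the functional (9) of $Z$. This makes sense for complex $|\lambda|,|s|\le\ell^{-10}$. Rescaling $x$ by $\ell$ in the differential equation shows that $|\psi^e|\le C$ and $|\psi^o|\le C\ell$ there, for $|x|\le3\ell$. Since $B$ and $S$ do not depend on the parameters, (12) shows that $J^e$ and $J^o$ are analytic, with $|J^e|\le C$ and $|J^o|\le C\ell$.

Let $q_\ell=P_0(B)$. At the origin, $J^e=q_\ell-1$ and $J^o=\ell(2q_\ell-1)$. The ordinary gambler's ruin formula gives $q_\ell\le P_0(Z(S)=2\ell)=2/3$. Schwarz's lemma then shows that $|J^e|\ge1/4$ for $|\lambda|,|s|\le\ell^{-11}$. On this smaller polydisc, the function

$$
\kappa_\ell(\lambda,s)=-J^o/J^e
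$$

is analytic and bounded by $C\ell$.

Write $b=G(\theta_\ell/\lambda)/\sqrt\lambda\ge0$. By (17), Eq. (16) states that $bJ^e+J^o=O(e^{-\gamma\ell})(b+\ell)$ at $s=\theta_\ell$. It follows first that $b\le C\ell$, and then that

$$
G(\theta_\ell/\lambda)=\sqrt\lambda\,\big[\kappa_\ell(\lambda,\theta_\ell)+O(e^{-\gamma\ell})\big],\qquad 0<\lambda\le\ell^{-12}. \tag{18}
$$

This is the central equation. The left side comes from the Markov process $U$ alone. All the effects of memory are contained in $\kappa_\ell$, which plays the role of the displacement of the wall.

The function $G$ is positive on $(0,1)$, diverges at $0$, and has a simple zero at $1$:

$$
G(1-y)=\tfrac12\sqrt\pi\,y\,\big[1+(1-\ln2)y+O(y^2)\big].
$$

Its local inverse is therefore

$$
H(z)=1-\frac{2z}{\sqrt\pi}+\frac{4(1-\ln2)}{\pi}z^2+O(z^3). \tag{19}
$$

The right side of (18) is $O(\ell^{-5})$, so $\theta_\ell/\lambda$ is close to $1$ and we may apply $H$ to both sides.

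For complex $|\epsilon|\le\ell^{-6}$, consider the map $\nu\mapsto H\big(\epsilon\,\kappa_\ell(\epsilon^2,\epsilon^2\nu)\big)$. It sends the disc $|\nu-1|\le1$ into the disc $|\nu-1|\le C\ell^{-5}$. By Cauchy's estimate it is a contraction on $|\nu-1|\le1/2$, with constant at most $1/2$. Its fixed point is an analytic function

$$
\nu_\ell(\epsilon)=1+\sum_{n\ge1}a_{n,\ell}\,\epsilon^n .
$$

By (18), $\theta_\ell/\lambda$ is a fixed point at $\epsilon=\sqrt\lambda$ up to a negligible error. Together with (6), this gives

$$
\big|\theta/\lambda-\nu_\ell(\sqrt\lambda)\big|\le Ce^{-\gamma\ell},\qquad 0<\sqrt\lambda\le\ell^{-6}. \tag{20}
$$

It remains to remove $\ell$. Put $R=(\ell+1)^{-6}$. The difference $\nu_{\ell+1}-\nu_\ell$ is analytic and bounded by $1$ in $|\epsilon|<R$. By (20), it is negligible on the radius $[0,R)$. In the disc slit along this radius, the harmonic measure of the slit, seen from any point with $|\epsilon|\le R/2$, is bounded below by an absolute constant. The maximum principle for $\ln|\nu_{\ell+1}-\nu_\ell|$ therefore shows that the difference is negligible throughout $|\epsilon|\le R/2$. Cauchy's estimate gives

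$$
|a_{n,\ell+1}-a_{n,\ell}|\le C(2/R)^ne^{-\gamma\ell}.
$$

Each $a_{n,\ell}$ thus converges exponentially fast to a limit $a_n$.

For a given small $\epsilon=\sqrt\lambda$, choose $\ell=\lfloor\epsilon^{-1/12}\rfloor$. Truncating the series for $\nu_\ell$ after order $2N+1$ costs $O((\epsilon\ell^6)^{2N+2})=O(\epsilon^{N+1})$. The error in (20), and the error in replacing the retained $a_{n,\ell}$ by $a_n$, are smaller than any power of $\epsilon$. This proves (1).

The argument of $H$ is $\epsilon\kappa_\ell(0,0)+O(\epsilon^3)$, with no term in $\epsilon^2$. Hence (19) gives $a_{1,\ell}=-2\kappa_\ell(0,0)/\sqrt\pi$ and $a_{2,\ell}=(1-\ln2)a_{1,\ell}^2$. This proves (2), and also the existence of the limit

$$
\kappa=\lim_{\ell\to\infty}\frac{\ell\,(2q_\ell-1)}{1-q_\ell}. \tag{21}
$$

Here $q_\ell$ is the probability of the event (10) for plain Brownian motion, smoothed by $g_0(u)=\exp(-u-e^{-u})$. Up to a negligible error, $q_\ell=(\ell+\kappa)/(2\ell+\kappa)$. This is the gambler's ruin formula with the wall moved from $0$ to $-\kappa$.

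We turn to the bounds (3). We compare $X$ with the process obtained by passing $U$ through the filter $e^{-u/w}/w$, $u>0$. (Comparisons with a process of this type were used for $d=2$ in [15].) For $T\ge0$ its correlator is

$$
f_w(T)=\frac{e^{-\lambda T}-\lambda w\,e^{-T/w}}{1-\lambda w},\qquad
-(\ln f_w)'=\frac{\lambda(1-z)}{1-\lambda wz},\quad z=e^{-(1/w-\lambda)T}.
$$

For small $\lambda$, the function $-(\ln f_w)'$ is increasing and equals $\lambda(1-e^{-T/w})[1+O(\lambda)]$, uniformly in $T$. Thus $\ln f_w$ is concave, and

$$
-\ln f_w=\lambda V_w\,[1+O(\lambda)],\qquad V_w(T)=T-w(1-e^{-T/w}).
$$

The proof above applies to $w=1$. The filter is nonnegative and bounded by $e^{-|u|}$, and $-(\ln f_1)'\ge\lambda\min(T,1)/C$, as the proof of (6) requires. The filter does not depend on $\lambda$, so one simply takes $k=0$. Let $\kappa_*$ be the constant (21) for this filter. After rescaling time, we obtain

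$$
\theta[f_w]=\lambda\big[1-2\kappa_*\sqrt{\lambda w/\pi}+O(\lambda)\big]. \tag{22}
$$

The value of $\kappa_*$ follows from a published result. Consider a particle with $\dot x=v$ and $dv=-v\,dT+dW$, absorbed at $x=0$. The Milne extrapolation length for this problem is $|\zeta(\frac12)|$ times the thermal velocity $1/\sqrt2$ [11]. Equivalently, if the particle is released at rest at distance $x$, its mean speed at absorption tends, as $x\to\infty$, to

$$
x_M=|\zeta(\tfrac12)|/\sqrt2 .
$$

We now show that $\kappa_*=x_M$. Work under $P_0$, put $Z=\ell$ at negative times, and let $x(T)=\int_0^\infty e^{-u}Z(T-u)\,du$ and $v=Z-x$. This is the particle just described, released at rest at $\ell$. Let $\tau_0$ be its absorption time, and let $v_0=-Z(\tau_0)$ be its speed at that time. Since $|x-Y|\le\eta$ on $[\ell,S]$, the argument with regular paths shows that $\{S<\tau_0\}$ and $B$ differ by an event of negligible probability. Stopping the martingale $Z$ at $\min(S,\tau_0)$ then gives

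$$
E_0[v_0;\tau_0\le S]=\ell(2q_\ell-1)+o(1).
$$

On $\{S<\tau_0\}$, apart from an event of negligible probability, $v$ vanishes within time $\ell$ after $S$, before absorption and at a position $x\ge\ell$. The Markov property at the first such zero gives

$$
E_0[v_0;S<\tau_0]=q_\ell\,x_M+o(1).
$$

The exceptional event is harmless because $E_0v_0^2\le C\ell$. Indeed, if $v_0>a$, then either $|v|$ exceeds $a$ before time $t=e^{a^2/4}$, or $Z$ stays above $-a$ until that time. These events have probabilities at most $Cte^{-a^2/2}$ and $(\ell+a)/\sqrt t$. Adding the last two displays, and using $E_0v_0\to x_M$ and $q_\ell\le2/3$, we find from (21) that $\kappa_*=x_M$.

Finally we need the elementary inequalities

$$
V_2(T)\le2\ln\cosh(T/2)\le V_{2\ln2}(T),\qquad T\ge0. \tag{23}
$$

The first follows by integrating $1-e^{-T/2}\le\tanh(T/2)$. For the second put $w=2\ln2$. The difference $V_w-2\ln\cosh(T/2)$ vanishes at $0$ and at infinity. Its derivative, $2/(e^T+1)-e^{-T/w}$, has the sign of $\ln2-\ln(e^T+1)+T/w$. This last function is concave and vanishes at $0$. Because $1/2<1/w<1$, it is first positive and then negative. Hence the difference is nonnegative.

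By (23), $f_{2\ln2}^{\,1+C\lambda}\le f\le f_2^{\,1-C\lambda}$. The rule (4) now gives

$$
(1-C\lambda)\,\theta[f_2]\le\theta\le(1+C\lambda)\,\theta[f_{2\ln2}].
$$

Comparing the terms of order $\lambda^{3/2}$ with the help of (22), we obtain $\sqrt{2\ln2}\,\kappa_*\le\kappa\le\sqrt2\,\kappa_*$. This is (3), and the proof of the theorem is complete.

The result explains why first-order perturbation theory misses the coefficient. The correlator is uniformly close to a Markovian one. But survival is decided within a distance of order one from the wall, where the smoothing is not a small effect, however small $d$ is. The same failure can be seen in the solvable case (22). There the first-order formula of [9] gives $\kappa_*=1/\sqrt2$, which is too small by the factor $|\zeta(\frac12)|=1.460\ldots$

The IIA does much better. In [1], $\theta$ is the root of

$$
1=\tfrac12\langle T\rangle\,\theta\int_0^\infty e^{\theta T}\Big(-\frac{d}{dT}\,\frac2\pi\arcsin f(T)\Big)dT,\qquad \langle T\rangle=\pi\sqrt{2/\lambda},
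$$

after an integration by parts. Put $\nu=\theta/\lambda$ and change variable to $y=f(T)$. Since $e^{-\lambda T}\le f\le4^\lambda e^{-\lambda T}$, the factor $e^{\theta T}$ lies between $y^{-\nu}$ and $4^\theta y^{-\nu}$. Using

$$
\int_0^1\frac{y^{-\nu}\,dy}{\sqrt{1-y^2}}=\frac{\sqrt\pi}{2\nu G(\nu)},
$$

we find $G(\nu)=\sqrt\lambda\,[\sqrt{\pi/2}+O(\lambda)]$. This has the form of the exact equation (18), with the same function $G$. The IIA therefore reproduces the relation between the second and third coefficients in (2). Through order $d^2$, its only possible error is to replace $\kappa$ by $\sqrt{\pi/2}$, a value that lies within the bounds (3). Table I collects the numbers.

Small values of $d$ are physically accessible through correlated initial conditions. If the initial spectrum is $k^\sigma$, with $\sigma>-d$, the correlator is $f$ with $d$ replaced by $d+\sigma$ [1]. Equations (1)–(3) thus apply in one, two or three dimensions, with $d+\sigma$ as the small parameter, when the initial correlations decay slowly as $|\mathbf x|^{-(d+\sigma)}$.

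The same expansion governs the probability of at most $n$ sign changes, for any fixed $n$ (compare [16] for random polynomials). Take $T$ to be an integer and divide $[0,T)$ into unit cells. There are at most $2^{n+1}(T+1)^n$ ways to choose the cells containing zeros and the signs on the remaining cells. By Slepian's inequality, the probability of a given sign pattern can only increase if we make the positive cells independent of the negative ones, and then slide the cells of each sign together. By supermultiplicativity the result is at most $e^{-\theta(T-n)}$. The probability of at most $n$ zeros is thus $O(T^ne^{-\theta T})$. It is also at least the probability of no zeros, so its exponent is $\theta$.

A last application is to random polynomials. If the coefficients are independent centred gaussians with variances $j^\alpha$, $\alpha>-1$, the probability of no root in $[0,1]$ decays as a power of the degree, with exponent $\theta(2\alpha+2)$ [7]. Equation (1) gives the expansion of this exponent to all orders at the threshold $\alpha=-1$.

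In summary, the diffusion persistence exponent has a complete asymptotic expansion in $\sqrt d$. Its first two corrections are fixed by one constant, which we have bounded closely enough to exclude the previously published value. We have not found $\kappa$ in closed form, and we do not claim that the series converges. The exact values of $\theta(1)$ and $\theta(3)$ for white-noise initial data remain open.

| | $\kappa$ | $c$ (rounded) |
|---|---|---|
| First-order perturbation theory [8] | $0.855$ | $0.1207$ |
| Lower bound, Eq. (3) | $1.216$ | $0.1715$ |
| Independent interval approximation | $1.253$ | $0.1768$ |
| Upper bound, Eq. (3) | $1.460$ | $0.2060$ |

TABLE I. The wall displacement $\kappa$ and the coefficient $c=\kappa/(4\sqrt\pi)$ in Eq. (2).
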